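\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}

\title{Minimax rates of convergence for nonparametric location-scale models with unrestricted scale and unknown, dependent errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine minimax rates under the squared $L_2$ loss for estimating $\mu$ in the model $Y_i=\mu(X_i)+\sigma(X_i)\epsilon_i$. Zhao and Yang (2023) obtained the metric entropy rate $\varepsilon_n^2$ for independent errors with a known density, provided that the class of scale functions is no more massive than the class of regression functions. We remove all three restrictions. The rate stays $\varepsilon_n^2$ when $\sigma$ is any function bounded away from zero and infinity. For mean and expectile regression with an unknown, nondegenerate error law having a moment of order $p\in(1,2]$, the rate is $\varepsilon_n^2+n^{-2(p-1)/p}$. Infinite variance thus costs only the risk of estimating one number. Under short- or long-range dependence, $n$ is replaced by an effective sample size in the second term alone. The main tool is a pairwise statistic that is exactly centered for every scale function and every realization of the errors.
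\end{abstract}

\noindent\textbf{Keywords:} expectile regression, quantile regression, infinite variance, long-range dependence, minimax, metric entropy.

\section{Introduction}

Data on returns, losses and insurance claims tend to be heteroscedastic, heavy tailed and serially dependent, and the law of their noise is seldom known. The location-scale model $Y=\mu(X)+\sigma(X)\epsilon$ is a standard description of such data. \citet[Theorem~1]{ZY} proved that the minimax rate for estimating $\mu$ over a rich class $\U$ is $\varepsilon_n^2$, where $M(\varepsilon_n)=n\varepsilon_n^2$ and $M$ is the metric entropy of $\U$. Their theorem allows tails as heavy as Cauchy. It assumes that the error density is known, that the errors are independent, and that the entropy of the class of scale functions is $O(M(\varepsilon))$. They point out these limitations in their Remark~4, Section~8 and Section~7.2, respectively. Our aim is to remove the three assumptions together and to find what their removal costs.

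\subsection{Quantile and expectile regression}

The meaning of $\mu$ depends on how $\epsilon$ is centered. A quantile \citep{KB} has a bounded score, so heavy tails do little harm. An expectile \citep{NP}, of which the mean is a special case, has an unbounded score. If the error law is unknown and asymmetric, truncating this score creates a bias, and if the variance is infinite, the bias can no longer be balanced at the usual rate.

In homoscedastic linear regression there is a classical remedy: estimate the slopes from pairwise comparisons of residuals, and the intercept separately \citep{Jaeckel}. Local composite quantile methods \citep{KLZ,CL} also use a location-scale structure to estimate a smooth mean. We need an analogue for an abstract class $\U$ and a scale function that may be too irregular to estimate.

\subsection{Existing minimax results on related problems}

The link between entropy and minimax risk goes back to \citet{LeCam} and \citet{Birge}. For Gaussian regression, \citet{YB} treated rich classes, and \citet{PN} treated star-shaped classes through local entropy. \citet{LN} recently extended the latter result to independent noise with bounded conditional variance, also allowing adversarial contamination.

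Less is known with fewer than two moments. For homoscedastic errors with a $p$-th moment, and a uniform or bracketing entropy of order $\varepsilon^{-a}$ with $a<2$, \citet{HW} bounded the squared loss of least squares by $O_P(n^{-2/(2+a)}+n^{-(p-1)/p})$. \citet{BM} gave risk bounds for heteroscedastic errors with moments of order $p\in[1,2]$, with applications to shape-restricted regression. For a single mean and $1<p\le2$, the optimal squared error is of order $n^{-2(p-1)/p}$ \citep{BCL,DLLO}.

For dependent errors under a random design, \citet{Efromovich} noticed that long memory affects only the average of $\mu$. For homoscedastic Gaussian errors and general classes, \citet{Yang} showed that the minimax rate is the worse of an entropy term and a dependence term. \citet{KR} allowed heteroscedasticity, for Gaussian errors and Besov classes, up to logarithmic factors.

\subsection{Contribution and organization of this paper}

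Theorem~\ref{th:main} contains the theorem of \citet{ZY} and goes beyond the results above in three ways.
\begin{enumerate}
\item It gives the exact rate $\varepsilon_n^2+n^{-2(p-1)/p}$ for mean and expectile regression with an unknown error law and $1<p<2$. For H\"older classes this is polynomially faster than any rate that follows from conditional moment bounds alone (Proposition~\ref{pr:sharp}).
\item It shows that the entropy of the scale class is irrelevant for every error density admitted by \citet{ZY}.
\item It extends the separation found by \citet{Yang} to non-Gaussian, heteroscedastic errors, including errors without a variance or a mean.
\end{enumerate}
To our knowledge these results are new. The theorem also includes two cases for which we claim no novelty. One is mean regression with independent errors and $p\ge2$ (see \citealp{LN}). The other is quantile regression with independent errors and a positive density at the quantile, where the argument is standard.

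Section~2 sets up the problem and Section~3 states the results. Section~4 gives examples of errors, and Section~5 treats some dimension reduction models. Section~6 discusses the assumptions and the estimators, and Section~7 concludes. The proofs are in the Appendix.

\section{Problem setup}

We write $y_+=\max(y,0)$ and $y_-=\max(-y,0)$. The relation $a\asymp b$ means that $a/b$ is bounded away from zero and infinity, and $D(\cdot\|\cdot)$ is the Kullback--Leibler (K-L) divergence.

\subsection{Location-scale models}

We observe $(X_i,Y_i)$, $1\le i\le n$, where $n\ge2$ and
\begin{equation}\label{eq:model}
Y_i=\mu(X_i)+\sigma(X_i)\epsilon_i .
\end{equation}
The $X_i$ are i.i.d.\ with an unknown density $h\in\mathcal H$. The vector $(\epsilon_1,\dots,\epsilon_n)$ is independent of $(X_1,\dots,X_n)$. The function $\mu$ lies in a class $\U$ of measurable functions with values in $[-J,J]$. The function $\sigma$ lies in a nonempty class $\Sigma$ of measurable functions with values in $[1/B,B]$, where $B\ge1$. The class $\Sigma$ may consist of all such functions.

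\subsection{Error distributions}

The errors have a common law $F\in\F$, where $\F$ is one of three families.

\begin{description}
\item[(K) Known density.] $\F=\{F\}$, and $F$ has a density $f$ such that, for some $L<\infty$,
\begin{equation}\label{eq:KL}
D\big(f\,\|\,f(\cdot-t)\big)\le Lt^2\qquad\text{for }|t|\le 2JB .
\end{equation}
\item[(Q) Quantile regression.] For $\tau\in(0,1)$, $\F$ consists of all $F$ with
\[
\kappa|t|\le|F(t)-\tau|\le|t|/\kappa\qquad\text{for }|t|\le\kappa .
\]
\item[(E) Mean and expectile regression.] For $\phi\in(0,1)$ and $p>1$, put $\Psi(y)=\phi y_+-(1-\phi)y_-$. Then $\F$ consists of all $F$ with
\[
\E\Psi(\epsilon)=0,\qquad \E|\epsilon|\ge\kappa,\qquad \E|\epsilon|^p\le1/\kappa .
\]
\end{description}

Mean regression is case (E) with $\phi=1/2$. Here $\kappa\in(0,1]$ is a fixed constant. For the lower bounds we take it small enough that $\F$ contains a translate of $N(0,1)$ and, in case (E), that $\kappa\le(2^p+1)^{-1}$.

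\subsection{Dependent errors}

\begin{definition}[Effective sample size]
Let $1\le N\le n$. Identically distributed errors have effective sample size at least $N$ if, for every $g\in L_2(F)$,
\begin{equation}\label{eq:ess}
\Var\Big(\frac1n\sum_{i=1}^n g(\epsilon_i)\Big)\le\frac{\Var g(\epsilon_1)}{N}.
\end{equation}
\end{definition}

Independent errors satisfy \eqref{eq:ess} with $N=n$. The condition involves only the laws of pairs of errors.

\subsection{Minimax risk and metric entropy}

Let $\|u\|_{2,h}^2=\int u^2h$.

\begin{definition}[Minimax risk]
We set
\[
R_{n,N}=\inf_{\hat\mu}\,\sup\,\E\|\hat\mu-\mu\|_{2,h}^2 .
\]
The supremum is over $\mu\in\U$, $\sigma\in\Sigma$, $h\in\mathcal H$, and all joint laws of the errors that have a common marginal in $\F$ and satisfy \eqref{eq:ess}. We write $R_n$ for the same quantity with the supremum restricted to i.i.d.\ errors.
\end{definition}

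Fix a reference density $h_0\in\mathcal H$.

\begin{definition}[Global and local packing entropy]
An $\varepsilon$-packing is a subset of $\U$ whose points are more than $\varepsilon$ apart in $L_2(h_0)$. The logarithm of the largest size of an $\varepsilon$-packing is $M(\varepsilon)$. The logarithm of the largest size of an $\varepsilon$-packing contained in a closed ball of radius $2\varepsilon$ with center in $\U$ is $M^{\rm loc}(\varepsilon)$.
\end{definition}

\begin{definition}[Rich and star-shaped classes]
$\U$ is rich if, for some $\nu\in(0,1)$, we have $M(\nu\varepsilon)\ge2M(\varepsilon)$ for all small $\varepsilon$. It is star-shaped if there is $u_c\in\U$ such that $u_c+t(u-u_c)\in\U$ for all $u\in\U$ and $t\in[0,1]$.
\end{definition}

The richness condition of \citet{ZY} is $\liminf_{\varepsilon\to0}\tilde M(\nu\varepsilon)/\tilde M(\varepsilon)>1$ for some $\tilde M\asymp M$. It implies ours after $\nu$ is replaced by a power of $\nu$. For a star-shaped class, $M^{\rm loc}$ is nonincreasing, because a packing can be shrunk towards $u_c$.

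\section{Main results}

\begin{condition}\label{con:class}
$\U$ is totally bounded and has positive diameter in $L_2(h_0)$. There is $C_0<\infty$ such that $h\le C_0h_0$ for all $h\in\mathcal H$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\U$ is rich. We then put $H=M$.
\item[(ii)] $\U$ is star-shaped, and $h\ge h_0/C_0$ for all $h\in\mathcal H$. We then put $H=M^{\rm loc}$.
\end{enumerate}
\end{condition}

The next condition is needed for only one of the lower bounds. It holds, for instance, if $\U$ contains an interval of constants and $\Sigma$ contains a constant.

\begin{condition}\label{con:shift}
There are $\mu_0\in\U$, $\sigma_0\in\Sigma$ and $t_0>0$ such that $\mu_0+t\sigma_0\in\U$ for $0\le t\le t_0$.
\end{condition}

Define
\[
\varepsilon_n=\sup\{\varepsilon>0:H(\varepsilon)\ge n\varepsilon^2\},\qquad
\delta_N^2=\begin{cases}N^{-2(p-1)/p}&\text{in case (E) with }1<p\le2,\\ N^{-1}&\text{otherwise.}\end{cases}
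\]

\begin{theorem}\label{th:main}
Assume Condition~\ref{con:class}. In each of the cases (K), (Q) and (E), there are constants $c,C>0$, not depending on $n$, $N$ or $\Sigma$, such that
\[
c\,\varepsilon_n^2\le R_{n,N}\le C(\varepsilon_n^2+\delta_N^2)\qquad\text{for all }n\ge2,\ 1\le N\le n .
\]
If Condition~\ref{con:shift} also holds, then, uniformly in $n$ and $N$,
\[
R_{n,N}\asymp\varepsilon_n^2+\delta_N^2 .
\]
Both statements hold for $R_n$, with $N=n$.
\end{theorem}

\begin{remark}
Since $n\varepsilon_n^2$ is bounded away from zero (Section~A.1), case (K) gives $R_n\asymp\varepsilon_n^2$ under Condition~\ref{con:class} alone. \citet{ZY} assume that the K-L divergence of the location-scale family is finite, continuous and locally at most quadratic, which implies \eqref{eq:KL}. Their Conditions~3 and~4 imply our Condition~\ref{con:class}(i). Hence their Theorem~1 is a special case of ours. It remains true without Hellinger differentiability, the K-L bound in the scale direction, order regularity, or any entropy condition on $\Sigma$.
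\end{remark}

\begin{remark}
In case (E), $F$ need not be symmetric, have a density, or put any mass near zero. Every nondegenerate law with $\phi$-th expectile zero and a finite $p$-th moment belongs to $\F$ for small $\kappa$.
\end{remark}

Case (E) rests on a result in which the errors are not random.

\begin{definition}[Balanced vector]
Let $b\ge1$ and $\rho\ge0$. A vector $e\in\mathbb R^n$ is $(b,\rho)$-balanced if each of the intervals $[1/b,b]$ and $[-b,-1/b]$ contains at least $n/b$ of its entries, and
\begin{equation}\label{eq:bal}
\frac1n\sum_{i=1}^n\min(1,t|e_i|)\le bt+\rho\qquad\text{for all }t\ge0 .
\end{equation}
\end{definition}

For example, \eqref{eq:bal} holds with $\rho=0$ if $n^{-1}\sum_i|e_i|\le b$.

\begin{definition}[Level statistic]
A level statistic with slope $w\in(0,1]$ is a map $A(u)=n^{-1}\sum_i\psi_i(u(X_i))$, where the functions $\psi_i$ may depend measurably on all the data and satisfy
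\[
w(t-s)\le\psi_i(s)-\psi_i(t)\le t-s\qquad\text{for }s\le t .
\]
\end{definition}

\begin{theorem}\label{th:fixed}
Assume Condition~\ref{con:class}. Given $b\ge1$ and a level statistic $A$ with slope $w$, there is an estimator $\hat\mu$ with values in $\U$ and the following property. For all $\mu\in\U$, $\sigma\in\Sigma$, $h\in\mathcal H$ and $\rho\ge0$, and for every fixed $(b,\rho)$-balanced error vector in \eqref{eq:model},
\[
\E\|\hat\mu-\mu\|_{2,h}^2\le C\big\{\varepsilon_n^2+\rho^2+\E A(\mu)^2\big\}.
\]
The expectations are over the design, and $C$ depends only on $b,w,J,B,C_0$ and $\U$.
\end{theorem}

\begin{remark}
Let $\hat\theta$ be any estimator of $\theta=\int\mu h$, and take $\psi_i(s)=\hat\theta-s$. The bound becomes a multiple of $\varepsilon_n^2+\rho^2+\E(\hat\theta-\theta)^2$. Up to the entropy term, estimating $\mu$ is therefore no harder than estimating its average, whatever mechanism produced the balanced errors.
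\end{remark}

The proof uses the bounded kernel
\begin{equation}\label{eq:K}
K(y,y')=\frac{y_+y'_-}{1+y_+y'_-}-\frac{y_-y'_+}{1+y_-y'_+}.
\end{equation}
It is antisymmetric, and it depends only on the two signs and the product $|yy'|$. Consequently
\begin{equation}\label{eq:swap}
K(ae,a'e')+K(ae',a'e)=0\qquad\text{for all }a,a'>0\text{ and }e,e'\in\mathbb R .
\end{equation}
Exchanging two errors reverses the sign of $K$ even when their scales differ. Pairwise comparisons of the true residuals are thus centered without any knowledge of $\sigma$ or $F$. They cannot detect the change from $(\mu,\epsilon)$ to $(\mu+t\sigma,\epsilon-t)$, which leaves the data unchanged. The level statistic resolves this one ambiguity.

\section{Error distribution examples}

\subsection{Known densities}

If $\log f$ has a bounded second derivative, then $D(f\|f(\cdot-t))+D(f\|f(\cdot+t))=O(t^2)$, so \eqref{eq:KL} holds. This covers the normal, logistic, Student and Cauchy laws. The examples in Sections~4 and~5 of \citet{ZY} are covered as well.

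Condition \eqref{eq:KL} also allows $f(0)=0$. For $f(y)\propto y^2e^{-(y-1)^2/2}$, the same sum equals $t^2-2\E\log|1-t^2/\epsilon^2|$. Splitting the expectation at $|\epsilon|=2|t|$ shows that this is $O(t^2)$. Here neither symmetry nor the usual curvature of the check loss is available.

\subsection{Unknown laws and long memory}

Case (E) includes Pareto and skewed stable laws with tail index above $p$, shifted to have $\phi$-th expectile zero. It also includes discrete laws.

For dependence, let $\epsilon_i=F^{-1}(\Phi(Z_i))$, where the $Z_i$ are jointly Gaussian and standardized, with $|\E Z_iZ_j|\le r(|i-j|)$. By the inequality of \citet{Gebelein}, the correlation of $g(\epsilon_i)$ and $g(\epsilon_j)$ is at most $r(|i-j|)$. So \eqref{eq:ess} holds with
\[
N=\max\Big\{1,\ n\Big/\Big(1+2\sum_{k=1}^{n-1}r(k)\Big)\Big\}.
\]
Summable correlations give $N\asymp n$ and leave the upper bound unchanged. If $r(k)\asymp k^{-\zeta}$ with $0<\zeta<1$, then $N\asymp n^\zeta$.

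\section{Minimax rates of convergence for some dimension reduction models}

Let the design densities on $[0,1]^d$ be uniformly bounded away from zero and infinity. A H\"older ball of smoothness $\alpha$ has $M(\varepsilon)\asymp\varepsilon^{-r/\alpha}$ with $r=d$. The same order holds for sums of H\"older functions of $r$ variables each, and with $r=1$ for multiple index models with H\"older links \citep[Section~6]{ZY}. Such classes are rich, so Theorem~\ref{th:main} gives the following.

\begin{corollary}\label{cor}
Suppose $M(\varepsilon)\asymp\varepsilon^{-r/\alpha}$, Condition~\ref{con:shift} holds, and $N\asymp n^\zeta$ with $0<\zeta\le1$. In case (E) with $1<p\le2$,
\[
R_{n,N}\asymp n^{-2\alpha/(2\alpha+r)}+n^{-2\zeta(p-1)/p}.
\]
In the other cases the second term is $n^{-\zeta}$. For i.i.d.\ errors in case (E), the Gaussian rate $n^{-2\alpha/(2\alpha+r)}$ is attainable if and only if $p\ge1+\alpha/(\alpha+r)$.
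\end{corollary}

This threshold is always below $2$. For comparison, the least squares bound of \citet{HW} reaches the Gaussian rate when $p\ge1+2\alpha/r$.

\section{Discussions}

\subsection{Moment bounds alone do not give the rate}

The requirement $\E|\epsilon|\ge\kappa$ in case (E) makes $\sigma$ comparable to the actual size of the noise. It cannot be dropped.

\begin{proposition}\label{pr:sharp}
Let $\U$ be a H\"older ball of smoothness $\alpha$ on $[0,1]^d$, centered at zero. Let the design be uniform, and let $\Sigma$ consist of all measurable functions with values in $[1/2,2]$. Let $1<p<2$ and $q=(p-1)/p$. Over i.i.d.\ errors restricted only by $\E\epsilon=0$ and $\E|\epsilon|^p\le2$, the minimax risk is at least $c\,n^{-2\alpha q/(\alpha+dq)}$.
\end{proposition}

The same lower bound applies to the larger model in which the noise merely has conditional mean zero and a bounded conditional $p$-th moment. Its exponent is strictly smaller than both $2\alpha/(2\alpha+d)$ and $2q$. Hence no theorem for that larger model can imply Corollary~\ref{cor}. For Lipschitz functions on $[0,1]$ and $p=3/2$, the risk in that model is at least of order $n^{-1/2}$, while the minimax rate in case (E) is $n^{-2/3}$.

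\subsection{Estimators with minimax optimality}

Our estimators search over a net of $\U$ and never estimate $\sigma$. Several of their ingredients are classical. Selecting a net point by pairwise tests is due to \citet{LeCam} and \citet{Birge}. The min-max form of our criterion resembles those of \citet{AC} and \citet{BBS}. Lemma~\ref{lem:max} combines the permutation argument of \citet{Hoeffding} with a maximal inequality of the offset type \citep{LRS}. The truncation and the two-point construction for the term $\delta_N^2$ follow \citet{BCL} and \citet{DLLO}. The new steps are the use of \eqref{eq:swap} and the reduction to one level statistic in Lemmas~\ref{lem:kernel} and~\ref{lem:geom}.

\section{Conclusion}

In the location-scale model, the minimax risk splits into an entropy term and a one-dimensional term. Heavy tails, ignorance of the error law and dependence affect only the second term. The massiveness of the scale class affects neither.

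Some limitations remain. As in \citet{ZY}, the estimators are not computationally practical and $\U$ is uniformly bounded. We do not cover the unbounded classes or the contamination allowed by \citet{LN}. In case (E) the estimator uses $p$, $\kappa$ and $N$. Finally, the lower bound $\delta_N^2$ is a worst case over the laws satisfying \eqref{eq:ess}, and a particular known error process may permit a faster rate.

\appendix
\numberwithin{equation}{section}
\section{Appendix}

The constants $c,C$ may change from line to line. They never depend on $n$, $N$, $\rho$ or the unknown parameters. In the upper bounds we fix $\mu,\sigma,h$, and write $\|\cdot\|=\|\cdot\|_{2,h}$, $Pg=\int gh$ and $P_ng=n^{-1}\sum_ig(X_i)$. The variables $X,X'$ are independent with density $h$.

\subsection{A lemma on maxima over a net}

The function $H$ is nonincreasing and vanishes on $[2J,\infty)$. It is at least $\log2$ below half the diameter of $\U$. Hence
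\begin{equation}\label{eq:crit}
c/\sqrt n\le\varepsilon_n\le2J,\qquad H(2\varepsilon_n)\le4n\varepsilon_n^2,\qquad H(r)\ge n\varepsilon_n^2\ \text{ for }0<r<\varepsilon_n .
\end{equation}
Let $S$ be a $2\varepsilon_n$-packing of largest size. It covers $\U$ at radius $2\varepsilon_n$ in $L_2(h_0)$. We can therefore fix $u_0\in S$ with
\begin{equation}\label{eq:u0}
\|\mu-u_0\|^2\le4C_0\varepsilon_n^2 .
\end{equation}

\begin{lemma}\label{lem:max}
For $u\in S$, let $Z_u=\frac1{n(n-1)}\sum_{i\ne j}z^u_{ij}(X_i,X_j)$, where the functions $z_{ij}^u$ are not random. Suppose that, for some $c_1,C_1>0$ and $\Delta\ge0$, and for all $u,i,j$,
\[
|z^u_{ij}|\le C_1,\qquad \E z^u_{ij}(X,X')^2\le C_1\|u-u_0\|^2,\qquad \E Z_u\le\Delta-c_1\|u-u_0\|^2 .
\]
Then $\E\max_{u\in S}Z_u\le\Delta+C\varepsilon_n^2$, where $C$ does not depend on $\Delta$.
\end{lemma}

\begin{proof}
We first show that for each $c>0$ there is $C$ with
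\begin{equation}\label{eq:sum}
\sum_{u\in S}\exp(-cn\|u-u_0\|^2)\le\exp(Cn\varepsilon_n^2).
\end{equation}
Put $\varepsilon=2\varepsilon_n$ and $y=n\varepsilon^2$. Under Condition~\ref{con:class}(i), \eqref{eq:sum} follows from $|S|\le e^y$.

Under (ii), consider $L_2(h_0)$ balls in $\U$. A ball of radius $2\varepsilon$ contains at most $e^y$ points of $S$. For $r\ge\varepsilon$, a ball of radius $2r$ is covered by at most $e^{H(r)}\le e^y$ balls of radius $r$. By induction, a ball of radius $2^j\varepsilon$ contains at most $e^{jy}$ points of $S$. Summing over dyadic shells around $u_0$ and using $h\ge h_0/C_0$, we bound the left side of \eqref{eq:sum} by
\[
\sum_{j\ge1}\exp\big\{jy-(c/C_0)(4^{j-1}-1)y\big\}\le e^{Cy}\sum_{j\ge1}e^{-jy}\le e^{Cy}/y .
\]
Since $y$ is bounded away from zero, \eqref{eq:sum} follows.

Now let $k=\lfloor n/2\rfloor\ge n/3$ and $\theta=\min(1,c_1/2)/C_1$. The variable $kZ_u$ is the average, over all permutations $\pi$ of $\{1,\dots,n\}$, of
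\[
\sum_{l=1}^kz^u_{\pi(2l-1),\pi(2l)}(X_{\pi(2l-1)},X_{\pi(2l)}).
\]
Each of these sums has independent terms. The map $V\mapsto\log\E e^V$ is convex by H\"older's inequality, and $e^x\le1+x+x^2$ for $|x|\le1$. Therefore
\[
\log\E e^{\theta kZ_u}\le\theta k\,\E Z_u+\theta^2kC_1\|u-u_0\|^2\le\theta k\big(\Delta-\tfrac12c_1\|u-u_0\|^2\big).
\]
Jensen's inequality gives $\E\max_uZ_u\le(\theta k)^{-1}\log\sum_u\E e^{\theta kZ_u}$, and \eqref{eq:sum} completes the proof.
\end{proof}

Ordinary averages are included in the lemma, by letting $z^u_{ij}(x,x')$ depend only on $i$ and $x$.

\subsection{Two lemmas on pairwise comparisons}

For fixed $y'$, the function $K(\cdot,y')$ takes values in $[0,1]$ or in $[-1,0]$. It is absolutely continuous, with
\begin{equation}\label{eq:dK}
\frac{\partial K}{\partial y}(y,y')=\frac{|y'|}{(1+|yy'|)^2}\,I(yy'<0)\qquad\text{for almost every }y .
\end{equation}
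Thus $K$ is nondecreasing in $y$, and
\begin{equation}\label{eq:LipK}
|K(y,y')-K(\tilde y,y')|\le\min(1,|y'|\,|y-\tilde y|).
\end{equation}
By antisymmetry, $K$ is nonincreasing in $y'$, and the analogous formulas hold in that variable.

Given $b$ and $w$, put
\[
\Gamma=2J+Bb,\qquad\gamma=\frac{w}{Bb^3(1+\Gamma^2)^2},\qquad\lambda(s)=\gamma s_+-\Gamma s_- .
\]
Then $\gamma\le w\le1\le\Gamma$. The function $\lambda$ is increasing and $\Gamma$-Lipschitz, and $\lambda(s)\le s_+$.

\begin{lemma}\label{lem:kernel}
Let $e$ be $(b,\rho)$-balanced. For $a,a'\in[1/B,B]$ and $s,t\in[-2J,2J]$, set
\[
m_{a,a'}(s,t)=\frac1{n(n-1)}\sum_{i\ne j}K(s+ae_i,\,t+a'e_j).
\]
Then
\[
\lambda(s)+\lambda(-t)-2\rho\le m_{a,a'}(s,t)\le\Gamma(|s|+|t|)+2\rho .
\]
\end{lemma}

\begin{proof}
Write $m=m_{a,a'}$. By \eqref{eq:swap}, the terms $(i,j)$ and $(j,i)$ cancel at $s=t=0$, so $m(0,0)=0$. By \eqref{eq:LipK} and \eqref{eq:bal},
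\begin{equation}\label{eq:Lipm}
|m(s,t)-m(\tilde s,t)|\le\frac1n\sum_j\min\{1,(2J+B|e_j|)|s-\tilde s|\}\le\Gamma|s-\tilde s|+\rho .
\end{equation}
The same bound holds in the second variable. This proves the upper bound.

Suppose next that $s\ge0\ge t$, and move along the segment from $(0,0)$ to $(s,t)$. No term of $m$ decreases. At least $n^2/b^2$ pairs have $e_i\in[1/b,b]$ and $e_j\in[-b,-1/b]$. For these pairs the two arguments of $K$ keep opposite signs, with absolute values in $[1/(Bb),\Gamma]$. By \eqref{eq:dK}, each such term increases by at least $(s-t)/\{Bb(1+\Gamma^2)^2\}$. Hence $m(s,t)\ge\gamma(s-t)$.

For general $s$ and $t$, \eqref{eq:Lipm} now gives
\[
m(s,t)\ge m(s_+,-t_-)-\Gamma(s_-+t_+)-2\rho\ge\lambda(s)+\lambda(-t)-2\rho .\qedhere
\]
\end{proof}

For a bounded function $g$, define
\[
W_g(x,x')=\big[\lambda(g(x))+\lambda(-g(x'))\big]_+,\qquad \ell(g)=\max\{0,\,P\lambda(g),\,P\lambda(-g)\},
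\]
and let $\|W_g\|^2=\E W_g(X,X')^2$. We have $W_g(x,x')\le|g(x)|+|g(x')|$, so $\|W_g\|\le2\|g\|$. Also $\ell(g)\le\|g\|$. The next lemma is a converse.

\begin{lemma}\label{lem:geom}
There is $\beta>0$, depending only on $\gamma$ and $\Gamma$, such that for every bounded $g$,
\[
\|W_g\|^2+\tfrac12\ell(g)^2\ge3\beta\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $-g$ exchanges the arguments of $W_g$ and does not change $\ell(g)$. We may therefore assume that $g(X)$ has a median $\vartheta\ge0$.

The event $g(X)\ge0$ has probability at least $1/2$, and on it $W_g(X,X')\ge\gamma g_-(X')$. By independence,
\[
\gamma\|g_-\|\le\sqrt2\,\|W_g\| .
\]
The event $g(X')\le\vartheta$ has probability at least $1/2$, and on it $W_g(X,X')\ge(\gamma g_+(X)-\Gamma\vartheta)_+$. Hence
\[
\gamma\|g_+\|\le\Gamma\vartheta+\sqrt2\,\|W_g\| .
\]
Finally,
\[
\gamma\vartheta/2\le\gamma Pg_+=P\lambda(g)+\Gamma Pg_-\le\ell(g)+\Gamma\|g_-\| .
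\]
The three displays give $\|g\|\le C\{\|W_g\|+\ell(g)\}$, with $C$ depending only on $\gamma$ and $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fixed}}

\begin{proof}
For $u,v\in S$ and $g=v-u$, define
\[
T(u,v)=\frac1{n(n-1)}\sum_{i\ne j}W_g(X_i,X_j)\,K\big(Y_i-u(X_i),\,Y_j-u(X_j)\big)-\beta P_ng^2 .
\]
Let $\hat\mu$ be the first minimizer, in a fixed ordering of $S$, of
\[
Q(u)=\max_{v\in S}T(u,v)+A(u)^2 .
\]
This estimator does not use $h$, $\sigma$ or $\rho$.

The errors are fixed, so $Y_i$ is a nonrandom function of $X_i$. Thus $T(u,v)$ has the form required in Lemma~\ref{lem:max}. Since $|K|\le1$ and $|g|\le2J$, its summands are at most $C(|g(X_i)|+|g(X_j)|)$ in absolute value. Every pair $(X_i,X_j)$ with $i\ne j$ has the law of $(X,X')$, so
\begin{equation}\label{eq:ET}
\E T(u,v)=\E\Big[W_g(X,X')\,m_{\sigma(X),\sigma(X')}\big((\mu-u)(X),(\mu-u)(X')\big)\Big]-\beta\|g\|^2 .
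\end{equation}
Put $\eta=2\Gamma\|\mu-u_0\|+2\rho$. By \eqref{eq:u0}, $\eta^2\le C(\varepsilon_n^2+\rho^2)$.

\medskip\noindent\emph{Step 1: the criterion is small at $u_0$.}
Take $u=u_0$ in \eqref{eq:ET}. The upper bound in Lemma~\ref{lem:kernel} and the Cauchy--Schwarz inequality give
\[
\E T(u_0,v)\le2\eta\|g\|-\beta\|g\|^2\le2\eta^2/\beta-\tfrac12\beta\|v-u_0\|^2 .
\]
Lemma~\ref{lem:max} therefore applies. Moreover $|A(u_0)-A(\mu)|\le P_n|\mu-u_0|$. We obtain
\begin{equation}\label{eq:step1}
\E\max_{v\in S}T(u_0,v)\le C(\varepsilon_n^2+\rho^2),\qquad\E A(u_0)^2\le2\E A(\mu)^2+C\varepsilon_n^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the criterion is large far from $u_0$.}
Fix $u\in S$, and put $g=u_0-u$ and $\ell=\ell(g)$. We have $\mu-u=g+(\mu-u_0)$, and $\lambda$ is $\Gamma$-Lipschitz. By the lower bound in Lemma~\ref{lem:kernel}, the factor $m$ in \eqref{eq:ET} is at least
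\[
\lambda(g(X))+\lambda(-g(X'))-\Gamma|\mu-u_0|(X)-\Gamma|\mu-u_0|(X')-2\rho .
\]
Multiplying by $W_g\ge0$ and taking expectations gives
\begin{equation}\label{eq:signal}
\E T(u,u_0)\ge\|W_g\|^2-2\eta\|g\|-\beta\|g\|^2 .
\end{equation}

Since $\gamma\le w$ and $\Gamma\ge1$, we have $\psi_i(s)-\psi_i(t)\ge\lambda(t-s)$ for all real $s,t$. Hence $\xi\{A(u)-A(u_0)\}\ge P_n\lambda(\xi g)$ for both signs $\xi=\pm1$. Choose the nonrandom sign that maximizes $P\lambda(\xi g)$, so that $\ell P\lambda(\xi g)=\ell^2$. Then
\begin{equation}\label{eq:level}
\ell P_n\lambda(\xi g)\le\ell|A(u)|+\ell|A(u_0)|\le\tfrac12\ell^2+A(u)^2+A(u_0)^2 .
\end{equation}

Define
\[
Z_u=\beta\|g\|^2+\tfrac12\ell^2-T(u,u_0)-\ell P_n\lambda(\xi g).
\]
Because $\ell\le\|g\|\le2J$, the summands of $Z_u$ are bounded and have second moments at most $C\|g\|^2$. By \eqref{eq:signal} and Lemma~\ref{lem:geom},
\[
\E Z_u\le2\beta\|g\|^2-\|W_g\|^2-\tfrac12\ell^2+2\eta\|g\|\le2\eta\|g\|-\beta\|g\|^2 .
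\]
As in Step~1, Lemma~\ref{lem:max} gives $\E\max_uZ_u\le C(\varepsilon_n^2+\rho^2)$.

\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{eq:level}, every $u\in S$ satisfies
\[
\beta\|u-u_0\|^2\le Z_u+T(u,u_0)+A(u)^2+A(u_0)^2\le Z_u+Q(u)+A(u_0)^2 .
\]
Take $u=\hat\mu$ and use $Q(\hat\mu)\le Q(u_0)$. This gives
\[
\beta\|\hat\mu-u_0\|^2\le\max_uZ_u+\max_vT(u_0,v)+2A(u_0)^2 .
\]
The theorem follows from Step~2, \eqref{eq:step1} and \eqref{eq:u0}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}
Since $R_n\le R_{n,n}$, it suffices to prove the upper bounds for $R_{n,N}$.

\medskip\noindent\emph{Upper bound in case (E).}
If $p>2$, then $\E\epsilon^2\le\kappa^{-2/p}\le1/\kappa$, so we may assume $p\le2$. Put $w=\min(\phi,1-\phi)$ and $V=N^{1/p}\ge1$. Then
\begin{equation}\label{eq:V}
\delta_N^2=V^{2-p}/N=V^{2-2p}\ge1/N,\qquad\E\min(|\epsilon|,V)^2\le V^{2-p}/\kappa .
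\end{equation}

We first show that the errors are balanced with high probability. The equation $\E\Psi(\epsilon)=0$ gives $\E\epsilon_+=(1-\phi)\E|\epsilon|$ and $\E\epsilon_-=\phi\E|\epsilon|$. Both are at least $w\kappa$. For $b_0\ge1$,
\[
\E\epsilon_\pm\le1/b_0+b_0\,\Prob(\pm\epsilon\in[1/b_0,b_0])+b_0^{1-p}/\kappa .
\]
Choose $b_0$ with $1/b_0+b_0^{1-p}/\kappa\le w\kappa/2$, and put $b=4b_0/(w\kappa)$. Then each of $[1/b,b]$ and $[-b,-1/b]$ has probability at least $2/b$. Also $b\ge1+1/\kappa\ge1+\E|\epsilon|$.

Let $\Omega$ be the event that each of these intervals contains at least $n/b$ errors and that $n^{-1}\sum_i\min(|\epsilon_i|,V)\le b$. Chebyshev's inequality, \eqref{eq:ess} and \eqref{eq:V} give
\[
\Prob(\Omega^c)\le2b^2/N+V^{2-p}/(\kappa N)\le C\delta_N^2 .
\]
We have $\min(1,t|e|)\le t\min(|e|,V)+I(|e|>V)$. So on $\Omega$ the errors are $(b,\rho)$-balanced with $\rho=n^{-1}\sum_iI(|\epsilon_i|>V)$. By Markov's inequality and \eqref{eq:ess},
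\[
\E\rho^2\le(\kappa N)^{-2}+1/N\le C\delta_N^2 .
\]

Next let $\tilde Y_i$ be the point of $[-J-BV,J+BV]$ nearest to $Y_i$. The functions $\psi_i(s)=\Psi(\tilde Y_i-s)$ define a level statistic with slope $w$. Write $A(\mu)=n^{-1}\sum_i\upsilon(X_i,\epsilon_i)$. Then $|\upsilon(x,e)|\le(2J+B)\min(|e|,V)$, and $\upsilon(x,e)=\sigma(x)\Psi(e)$ when $|e|\le V$. Since $\E\sigma(X)\Psi(\epsilon)=0$,
\[
|\E A(\mu)|\le C\,\E|\epsilon|I(|\epsilon|>V)\le CV^{1-p}=C\delta_N .
\]
Given the errors, the terms of $A(\mu)$ are independent. Hence the expected conditional variance of $A(\mu)$ is at most $\E\upsilon(X,\epsilon)^2/n$. By \eqref{eq:ess}, applied to $e\mapsto\E\upsilon(X,e)$, the variance of its conditional mean is at most $\E\upsilon(X,\epsilon)^2/N$. With \eqref{eq:V}, this gives $\E A(\mu)^2\le C\delta_N^2$.

The design is independent of the errors, so we may apply Theorem~\ref{th:fixed} conditionally on the errors on $\Omega$. On $\Omega^c$ the loss is at most $4J^2$. Therefore
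\[
\E\|\hat\mu-\mu\|^2\le C\{\varepsilon_n^2+\E\rho^2+\E A(\mu)^2\}+4J^2\Prob(\Omega^c)\le C(\varepsilon_n^2+\delta_N^2).
\]

\medskip\noindent\emph{Upper bound in cases (K) and (Q).}
We first find a known nondecreasing function $\chi$ with $|\chi|\le1$ such that $G_a(s)=\E\chi(s+a\epsilon)$ satisfies
\begin{equation}\label{eq:score}
G_a(0)=0,\qquad c_2\le G_a(s)/s\le C_2\qquad(0<|s|\le2J,\ 1/B\le a\le B)
\end{equation}
for some constants $c_2,C_2>0$.

In case (Q), take $\chi(y)=\tau-I(y\le0)$, so that $G_a(s)=\tau-F(-s/a)$. For $|s|\le a\kappa$, \eqref{eq:score} follows from the definition of $\F$. For larger $|s|$, it follows from $\kappa^2\le\operatorname{sign}(s)G_a(s)\le1$.

In case (K), take $\chi(y)=\E K(y,\epsilon')$, where $\epsilon'$ is an independent copy of $\epsilon$. Then $G_a(0)=0$ by \eqref{eq:swap} with $a'=1$. Pinsker's inequality and \eqref{eq:KL} give $|G_a(s)|\le\sqrt{2L}\,B|s|$. The support of $F$ has no finite endpoint, since otherwise the divergence in \eqref{eq:KL} would be infinite for shifts in one direction. Hence, for some $b$, both $[1/b,b]$ and $[-b,-1/b]$ have positive probability. For $0<s\le2J$, the difference $K(s+a\epsilon,\epsilon')-K(a\epsilon,\epsilon')$ is nonnegative. By \eqref{eq:dK}, it is at least $cs$ when $\epsilon$ and $-\epsilon'$ lie in $[1/b,b]$. For $s<0$, reverse the signs. This proves \eqref{eq:score}.

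Now let $\hat G_a(s)=n^{-1}\sum_i\chi(s+a\epsilon_i)$ and $\mathcal D=\{0\}\cup\{\pm2^{1-j}J:j\ge0\}$, and put
\[
\rho_a=\sup_{s\in\mathcal D}|\hat G_a(s)-G_a(s)| .
\]
Monotonicity of $\chi$ gives $\E\{\chi(s+a\epsilon)-\chi(a\epsilon)\}^2\le2|G_a(s)|\le2C_2|s|$. So by \eqref{eq:ess},
\[
\E\rho_a^2\le2\Var\hat G_a(0)+2\sum_{s\in\mathcal D}\Var\{\hat G_a(s)-\hat G_a(0)\}\le C/N .
\]
Thus $\bar\rho^2=\int\rho_{\sigma(x)}^2h(x)\,dx$ satisfies $\E\bar\rho^2\le C/N$. Since $\hat G_a$ is nondecreasing, comparing $s$ with its two neighbors in $\mathcal D$ gives
\begin{equation}\label{eq:Ghat}
\tfrac12c_2|s|-\rho_a\le\operatorname{sign}(s)\,\hat G_a(s)\le2C_2|s|+\rho_a\qquad(|s|\le2J).
\end{equation}

Put $\Lambda(y)=\int_0^y\chi$, and let $\hat\mu$ minimize $\Lambda_n(u)=n^{-1}\sum_i\Lambda(Y_i-u(X_i))$ over $S$. Write $\E_X$ for expectation given the errors. Then
\[
\E_X\{\Lambda_n(u)-\Lambda_n(\mu)\}=\E_X\int_0^{(\mu-u)(X)}\hat G_{\sigma(X)}(s)\,ds .
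\]
By \eqref{eq:Ghat}, this lies between $\frac14c_2\|\mu-u\|^2-\bar\rho\|\mu-u\|$ and $C_2\|\mu-u\|^2+\bar\rho\|\mu-u\|$. Use the upper bound at $u_0$ and the lower bound at $u$. With \eqref{eq:u0} and $\|\mu-u\|^2\ge\frac12\|u-u_0\|^2-\|\mu-u_0\|^2$, we get
\[
\E_X\{\Lambda_n(u_0)-\Lambda_n(u)\}\le C(\varepsilon_n^2+\bar\rho^2)-\tfrac1{16}c_2\|u-u_0\|^2 .
\]
Since $\Lambda$ is $1$-Lipschitz, Lemma~\ref{lem:max} applies, given the errors, to
\[
Z_u=\Lambda_n(u_0)-\Lambda_n(u)+\tfrac1{32}c_2\|u-u_0\|^2 .
\]
The definition of $\hat\mu$ gives $\frac1{32}c_2\|\hat\mu-u_0\|^2\le\max_uZ_u$. Hence $\E_X\|\hat\mu-\mu\|^2\le C(\varepsilon_n^2+\bar\rho^2)$. Averaging over the errors gives the bound $C(\varepsilon_n^2+1/N)$.

\medskip\noindent\emph{The lower bound $\varepsilon_n^2$.}
We use two standard facts \citep[Chapter~2]{Tsybakov}. A test between two laws at total variation distance $v$ has maximal error probability at least $(1-v)/2$. A test among $m$ laws with pairwise K-L divergences at most $\bar D$ has maximal error probability at least $1-(\bar D+\log2)/\log m$. If $\bar D\le\frac1{10}\log m$, the error is therefore at least $1/4$. For $m\ge3$ this is the second fact, and for $m=2$ it follows from the first and Pinsker's inequality.

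Take $h=h_0$, any $\sigma\in\Sigma$, and i.i.d.\ errors. Their law is $F$ in case (K), and the translate of $N(0,1)$ in $\F$ otherwise. In each case \eqref{eq:KL} holds for some $L$. The K-L divergence between the laws of the data under $u$ and $v$ is then at most $nLB^2\|u-v\|^2$.

Let $r=c_3\varepsilon_n$, with $c_3\in(0,1)$ small. There is a $\nu r$-packing of diameter at most $4r$ and size $m\ge e^{H(r)}$. Under Condition~\ref{con:class}(ii) this holds by definition, with $\nu=1$. Under (i), cover $\U$ by $e^{M(r)}$ balls of radius $r$. One of them contains at least $e^{M(\nu r)-M(r)}\ge e^{M(r)}$ points of a largest $\nu r$-packing. Richness applies here because $r\le2Jc_3$ is small.

By \eqref{eq:crit}, $\log m\ge n\varepsilon_n^2>0$. The pairwise divergences are at most $16LB^2c_3^2n\varepsilon_n^2$, which is at most $\frac1{10}\log m$ for small $c_3$. Rounding an estimator to the nearest packing point gives a test. So the maximal risk is at least $\frac14(\nu r/2)^2\ge c\varepsilon_n^2$. This bounds both $R_n$ and $R_{n,N}$ from below.

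\medskip\noindent\emph{The lower bound $\delta_N^2$.}
Assume Condition~\ref{con:shift}, and take $h=h_0$. Split the indices into $k\le3N$ blocks of size at most $\lfloor n/N\rfloor$. Errors that are equal within blocks and i.i.d.\ across blocks satisfy \eqref{eq:ess}. When $N=n$, they are i.i.d.

Suppose we have laws $\Pi_0,\Pi_1$ and a number $t\in[c\delta_N,t_0]$ such that:
\begin{enumerate}
\item[(a)] both $\Pi_0$ and the translate of $\Pi_1$ by $-t$ belong to $\F$;
\item[(b)] $\Pi_0^{\otimes k}$ and $\Pi_1^{\otimes k}$ are at total variation distance at most $1/2$.
\end{enumerate}
Let $Y_i=\mu_0(X_i)+\sigma_0(X_i)U_l$ for $i$ in block $l$, where the $U_l$ are i.i.d.\ from $\Pi_0$ or from $\Pi_1$. By (a), these are admissible models with regression functions $\mu_0$ and $\mu_0+t\sigma_0$, which are at least $t/B$ apart. By (b), the maximal risk is at least $t^2/(16B^2)\ge c\delta_N^2$.

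It remains to construct the laws. Let $c_4>0$ be small. In cases (K) and (Q), let $\Pi_0$ be the error law used in the preceding lower bound, and let $\Pi_1$ be its translate by $t=c_4N^{-1/2}$. The K-L divergence of the products is at most $3Lc_4^2$, which gives (b).

In case (E), let $\Pi_0$ put mass $\phi$ at $-1$ and mass $1-\phi$ at $1$. Let $\Pi_1$ be the mixture of $\Pi_0$, with weight $1-\pi$, and a point mass at $z$, with weight $\pi$, where
\[
(\pi,z)=(c_4/N,\,N^{1/p})\ \text{ if }p\le2,\qquad(\pi,z)=(c_4N^{-1/2},\,1)\ \text{ if }p>2 .
\]
Then $\pi z=c_4\delta_N$ and $\pi z^p\le1$. We have $\int\Psi\,d\Pi_0=0$, so $\Pi_0\in\F$. For $0\le t\le1$,
\[
\int\Psi(y-t)\,d\Pi_1(y)=\phi\{\pi(z-t)-2(1-\pi)(1-\phi)t\}.
\]
This vanishes at $t=\pi z/\{2(1-\pi)(1-\phi)+\pi\}$, which lies between $c_4\delta_N/2$ and $c_4\delta_N/(1-\phi)$. For small $c_4$ we thus have $t\le\min(t_0,1/2)$. The translate of $\Pi_1$ by $-t$ then has $\E|\epsilon|\ge1/2\ge\kappa$ and $\E|\epsilon|^p\le2^p+1\le1/\kappa$. This proves (a).

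If $p\le2$, the total variation distance of the products is at most $k\pi\le3c_4$. If $p>2$, then $\chi^2(\Pi_1\|\Pi_0)=\pi^2\phi/(1-\phi)$, so the K-L divergence of the products is at most $3c_4^2\phi/(1-\phi)$. In both cases (b) holds for small $c_4$.

The larger of the two lower bounds is of order $\varepsilon_n^2+\delta_N^2$, which completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:sharp}}

\begin{proof}
Put $k=\lceil n^{q/(\alpha+dq)}\rceil$, $\pi=k^{-\alpha/q}/2$ and $t=\pi^q=2^{-q}k^{-\alpha}$. Let $\epsilon$ equal $t$ with probability $1-\pi$ and $-t(1-\pi)/\pi$ with probability $\pi$. Then $\E\epsilon=0$ and $\E|\epsilon|^p\le t^p+t^p\pi^{1-p}\le2$.

Let $\varphi$ be a nonzero smooth function with compact support in $(0,1)^d$ and $0\le\varphi\le1/2$. For binary arrays $\omega$ indexed by $j\in\{0,\dots,k-1\}^d$, set
\[
\mu_\omega(x)=t\sum_j\omega_j\varphi(kx-j),\qquad\sigma_\omega=1-\mu_\omega/t .
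\]
Since $t\le k^{-\alpha}$, all the $\mu_\omega$ lie in $\U$ once $\varphi$ is multiplied by a small constant not depending on $k$. Also $\sigma_\omega\in\Sigma$.

Whenever $\epsilon_i=t$, we have $Y_i=t$ for every $\omega$. Suppose $\omega$ and $\omega'$ differ only at $j$, and generate both samples from the same design and errors. The samples coincide unless some $X_i$ lies in the $j$-th cube and has $\epsilon_i\ne t$. This has probability at most $n\pi k^{-d}\le1/2$. So the two laws of the data are at total variation distance at most $1/2$.

Give $\omega$ the uniform prior and apply the two-point bound on each cube, as in Assouad's lemma. On a cube, the two candidate functions are at squared distance $t^2k^{-d}\int\varphi^2$. Each cube therefore contributes at least $\frac1{16}t^2k^{-d}\int\varphi^2$ to the Bayes risk. Summing over the $k^d$ cubes gives a constant multiple of $t^2\asymp n^{-2\alpha q/(\alpha+dq)}$.
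\end{proof}

\begin{thebibliography}{99}

\bibitem[Audibert and Catoni(2011)]{AC}
Audibert, J.-Y. and Catoni, O. (2011). Robust linear least squares regression. \emph{Ann. Statist.} 39, 2766--2794.

\bibitem[Baraud et al.(2017)]{BBS}
Baraud, Y., Birg\'e, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.} 207, 425--517.

\bibitem[Baraud and Maillard(2025)]{BM}
Baraud, Y. and Maillard, G. (2025). Estimating a regression function under possible heteroscedastic and heavy-tailed errors. Application to shape-restricted regression. arXiv:2506.00852.

\bibitem[Birg\'e(1983)]{Birge}
Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 181--237.

\bibitem[Bubeck et al.(2013)]{BCL}
Bubeck, S., Cesa-Bianchi, N. and Lugosi, G. (2013). Bandits with heavy tail. \emph{IEEE Trans. Inform. Theory} 59, 7711--7717.

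\bibitem[Chen and Lin(2022)]{CL}
Chen, Y. and Lin, L. (2022). Global bias-corrected divide-and-conquer by quantile-matched composite for general nonparametric regressions. arXiv:2201.12597.

\bibitem[Devroye et al.(2016)]{DLLO}
Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2695--2725.

\bibitem[Efromovich(1999)]{Efromovich}
Efromovich, S. (1999). How to overcome the curse of long-memory errors. \emph{IEEE Trans. Inform. Theory} 45, 1735--1741.

\bibitem[Gebelein(1941)]{Gebelein}
Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21, 364--379.

\bibitem[Han and Wellner(2019)]{HW}
Han, Q. and Wellner, J. A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} 47, 2286--2319.

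\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Jaeckel(1972)]{Jaeckel}
Jaeckel, L. A. (1972). Estimating regression coefficients by minimizing the dispersion of the residuals. \emph{Ann. Math. Statist.} 43, 1449--1458.

\bibitem[Kai et al.(2010)]{KLZ}
Kai, B., Li, R. and Zou, H. (2010). Local composite quantile regression smoothing: an efficient and safe alternative to local polynomial regression. \emph{J. R. Stat. Soc. Ser. B} 72, 49--69.

\bibitem[Koenker and Bassett(1978)]{KB}
Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.

\bibitem[Kulik and Raimondo(2009)]{KR}
Kulik, R. and Raimondo, M. (2009). Wavelet regression in random design with heteroscedastic dependent errors. \emph{Ann. Statist.} 37, 3396--3430.

\bibitem[Le Cam(1973)]{LeCam}
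Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 38--53.

\bibitem[Li and Neykov(2026)]{LN}
Li, Y. and Neykov, M. (2026). Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.

\bibitem[Liang et al.(2015)]{LRS}
Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{Proceedings of the 28th Conference on Learning Theory}.

\bibitem[Newey and Powell(1987)]{NP}
Newey, W. K. and Powell, J. L. (1987). Asymmetric least squares estimation and testing. \emph{Econometrica} 55, 819--847.

\bibitem[Prasadan and Neykov(2025)]{PN}
Prasadan, A. and Neykov, M. (2025). Characterizing the minimax rate of nonparametric regression under bounded star-shaped constraints. \emph{Electron. J. Stat.}, doi:10.1214/25-EJS2419.

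\bibitem[Tsybakov(2009)]{Tsybakov}
Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

\bibitem[Yang(2001)]{Yang}
Yang, Y. (2001). Nonparametric regression with dependent errors. \emph{Bernoulli} 7, 633--655.

\bibitem[Yang and Barron(1999)]{YB}
Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1564--1599.

\bibitem[Zhao and Yang(2023)]{ZY}
Zhao, B. and Yang, Y. (2023). Minimax rates of convergence for nonparametric location-scale models. arXiv:2307.01399.

\end{thebibliography}

\end{document}
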